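\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\tb}{\mathtt{tb}}
\newcommand{\lk}{\mathtt{lk}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\vrot}{\underline{\rot}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\ttr}{\mathtt{r}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Legendrian Hopf links in $L(p,1)$ via the relative Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification, due to Chatterjee, Geiges and
Onaran, of Legendrian Hopf links in $L(p,1)$ with zero Giroux torsion
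in the complement.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}
Fix an integer $p\geq 2$ and a positive basis $(\mu_0,\lambda)$
of $H_1(T^2)$, and define $\mu_1$ by
\begin{equation}
\label{eqn:relation}
\mu_0+\mu_1=p\lambda.
\end{equation}
The lens space $L(p,1)$ is obtained from $N=T^2\times[0,1]$ by attaching a
solid torus $V_i$ with meridian $\mu_i$ along $T^2\times\{i\}$, $i=0,1$.
The spines of these solid tori, both oriented like~$\lambda$, form
the (positive) \emph{Hopf link} $L=L_0\sqcup L_1$. The positive meridians
$\mu_0,\mu_1$ are a basis of $H_1(N;\Q)$, and the coordinates of a class in
this basis are its rational linking numbers with $L_0$ and~$L_1$.
For $\lambda$ both coordinates equal~$1/p$.

We study Legendrian realisations of this ordered, oriented link in arbitrary
positive, cooriented contact structures $\xi$ on $L(p,1)$, up to
\emph{coarse equivalence}, that is, up to coorientation-preserving
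contactomorphism. The $V_i$ will always be standard neighbourhoods, and we
call $N$ the complement of~$L$. The contact framing of $L_i$ is a curve
$\ttt_i\mu_i+\lambda$ with $\ttt_i\in\Z$, so
\[ \tb_{\Q}(L_i)=\ttt_i+\frac{1}{p}.\]
Together with the pair $\vrot=(\rot_{\Q}(L_0),\rot_{\Q}(L_1))$ of rational
rotation numbers, these are the \emph{classical invariants}~\cite{baet12}.

A knot or link in an overtwisted manifold is \emph{exceptional} if its
complement is tight, and \emph{loose} otherwise. As in~\cite{cgo24,geon20},
Giroux torsion is counted in half turns, and \emph{zero Giroux torsion in
the complement} means that $\xi|_N$ is tight and minimally twisting. For
brevity we call such a realisation \emph{minimal}.

Legendrian Hopf links in $S^3$ were classified by Geiges and
Onaran~\cite{geon20}, and the minimal ones in $L(p,1)$ by Chatterjee, Geiges
and Onaran~\cite{cgo24}. Both papers bound the number of realisations by
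counting tight structures on~$N$, and then exhibit that many examples.
In~\cite{cgo24} this takes a separate family of surgery diagrams for nearly
every case, a contact cut for one case, and the
classification~\cite{geon15} of exceptional rational unknots.
Chatterjee~\cite{chat25} has since extended the classification to all lens
spaces and to links with torsion, using convex surfaces and the Farey graph.
For the $d_3$-invariants in $L(p,1)$ she refers to~\cite{cgo24}.

Here we prove all of \cite[Theorem~1.2]{cgo24}, including the
$d_3$-invariants and the behaviour of the individual components. Write
\[ R_n=\{-n,-n+2,\ldots,n-2,n\}\]
for the set of sums of $n$ signs. The $d_3$-invariant is normalised to be
$-1/2$ for the standard~$S^3$.

\begin{thm}
\label{thm:main}
A minimal Legendrian Hopf link in $L(p,1)$, $p\geq 2$, is determined up to
coarse equivalence by its classical invariants. Up to exchanging the
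components, the following list of such links is complete. The ambient
structure is tight in case (a) and overtwisted in cases (b)--(e).
\begin{itemize}
\item[(a)] For $\ttt_0,\ttt_1<0$ there are $\ttt_0\ttt_1(p-1)$ realisations,
with
\[ \rot_{\Q}(L_i)=\ttr_i+\frac{\ttr}{p},\qquad
\ttr_i\in R_{|\ttt_i|-1},\quad \ttr\in R_{p-2},\]
and $d_3=-(p+\ttr^2)/4p$. Every Legendrian Hopf link in a tight $L(p,1)$ is
one of these.
\item[(b)] For $\ttt_0=0$ and $\ttt_1\leq 0$ there are $|\ttt_1|+1$
realisations, with $\rot_{\Q}(L_0)=0$, $\rot_{\Q}(L_1)\in R_{|\ttt_1|}$ and
$d_3=(3-p)/4$. The component $L_0$ is exceptional. The component $L_1$ is
loose if $\ttt_1<0$, and exceptional if $\ttt_1=0$.
\item[(c)] For $\ttt_0=0$ and $\ttt_1>0$ both components are loose.
The realisations have
\[ \vrot=\pm\Bigl(\frac{2}{p},\ttt_1+\frac{2}{p}\Bigr),\qquad
d_3=\frac{3p-p^2-4}{4p},\]
or, provided $\ttt_1\geq 2$,
\[ \vrot=\pm(0,\ttt_1-2),\qquad d_3=\frac{7-p}{4}.\]
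Their number is two for $\ttt_1=1$, three for $\ttt_1=2$, and four for
$\ttt_1>2$.
\item[(d)] For $\ttt_0,\ttt_1>0$ both components are loose.
The realisations have
\[ \rot_{\Q}(L_i)=\eps_i(\ttt_i-1)+\frac{\ttr}{p},\qquad
\eps_i=\pm 1,\quad \ttr-\eps_0-\eps_1\in R_p,\]
and $d_3=(7p-\ttr^2)/4p$. Their number is $p+3$, $2(p+2)$ or $4(p+1)$,
according as two, one or none of the $\ttt_i$ equal~$1$.
\item[(e)] For $\ttt_0<0<\ttt_1$ the component $L_0$ is loose and $L_1$ is
exceptional. The realisations have
\[ \vrot=\Bigl(\ttr_0+\frac{\ttr}{p},\,
\eps_1(\ttt_1-1)+\frac{\ttr}{p}\Bigr),\]
where $\ttr_0\in R_{|\ttt_0|-1}$, $\eps_1=\pm 1$ and
$\ttr-\eps_1\in R_{p-1}$, and $d_3=(3p-\ttr^2)/4p$. Their number is
$|\ttt_0|(p+1)$ for $\ttt_1=1$, and $2|\ttt_0|p$ for $\ttt_1>1$.
\end{itemize}
\end{thm}

The proof has two steps. First, the relative Euler class of $N$, written in
the basis $(\mu_0,\mu_1)$, is the pair~$\vrot$. The classification of tight
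structures on $N$ therefore gives existence, uniqueness and the classical
invariants together, and no examples have to be found. Secondly, stabilisation
and destabilisation reduce the remaining questions to
$|\ttt_0|=|\ttt_1|=1$, where surgery along $L$ produces the standard
$S^1\times S^2$. This one surgery yields all the $d_3$-invariants, the
tightness in~(a), and the exceptional component in~(e).

Signed Farey paths were applied to Hopf links in~\cite{chat25}, and earlier
to exceptional knots in~\cite{emm22,cemm23}. Computing rotation numbers from
relative Euler classes is a standard device~\cite{etho01,baet12}, and the
idea of certifying tightness by surgery along the link is taken
from~\cite{cgo24}. The simplification comes from treating (a), (d) and (e)
with a single path, and from the reduction to one surgery. We use no result
on Hopf links or rational unknots from these papers.

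\begin{rem}
If $\rho$ denotes the parameter called $\ttr$ in~\cite{cgo24}, then our
$\ttr$ is $-\rho$ in the cases (a) and (e1) of that paper, $\rho$ in (d1),
$\pm(1-\rho)$ in (d2), $\pm(2-\rho)$ or $\pm\rho$ in (d3), and $\pm(1+\rho)$
in~(e2). Two details differ from the arXiv version of~\cite{cgo24}.
There $L_1$ is said to be loose in~(b) even for $\ttt_1=0$. This contradicts
the symmetry between the components, and the correct statement appears in
\cite[Theorem~1.1]{chat25}. Also, in the formula for $d_3$ given in
the discussion of~(e2), $\rho$ should be replaced by~$-\rho$.
\end{rem}

\section{Contact structures on the link complement}
\label{section:complement}
We recall the convex surface theory that we need, and then apply it to~$N$.
Boundary tori, and tori along which we cut, are convex, in standard form, and
have two dividing curves. Their slope is recorded by a primitive vector in
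$H_1(T^2)$, which is determined up to sign.

\subsection{Thickened tori}
A \emph{path} is a sequence $v_0,\ldots,v_n$ in $H_1(T^2)$ with
$\det(v_{j-1},v_j)=-1$ that sweeps out a sector of angle less than~$\pi$.
In other words, it is a clockwise path in the Farey graph. Its \emph{steps}
are the vectors $w_j=v_{j-1}-v_j$. For $0<j<n$ the vector
\[ w_j-w_{j+1}=v_{j-1}+v_{j+1}-2v_j \]
is a multiple of~$v_j$. The path is \emph{shortest}, meaning that no vertex
can be omitted, precisely when all these multiples are non-negative.

A tight structure on $T^2\times[0,1]$ with boundary slopes $v_0,v_n$ is
\emph{minimally twisting} if the slopes of all boundary-parallel convex tori
lie in the sector of the path. Let $e\in H_1(T^2)$ be the Poincar\'e dual
of its Euler class relative to a section tangent to the Legendrian rulings of
the boundary. This class does not depend on the choice of rulings, and it is
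additive under cutting along convex tori.

The next theorem is due to Giroux~\cite{giro00} and Honda; see
\cite[Theorem~2.2 and Section~4]{hond00I}, in particular Propositions 4.7,
4.16 and~4.22.

\begin{thm}
\label{thm:GH}
Let $v_0,\ldots,v_n$ be a path, and consider tight contact structures on
$T^2\times[0,1]$ with fixed convex boundary of slopes $v_0$ and~$v_n$.
\begin{itemize}
\item[(i)] For $n=1$ there are two minimally twisting structures, the
\emph{basic slices}. They have $e=\eps w_1$, where $\eps=\pm 1$ is
called the \emph{sign}.
\item[(ii)] For $n\geq 1$, every minimally twisting structure splits into
basic slices along tori of slopes $v_1,\ldots,v_{n-1}$. If the path is
shortest, every choice of signs gives a tight, minimally twisting structure.
For $n=0$, a minimally twisting structure is diffeomorphic to an invariant
neighbourhood of a convex torus, and $e=0$.
\item[(iii)] Two minimally twisting structures with the same $e$ are related
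by a diffeomorphism fixing the boundary.
\item[(iv)] Every rational slope in the sector is the slope of a
boundary-parallel convex torus. If the structure is not minimally twisting,
this holds for all rational slopes.
\end{itemize}
\end{thm}

By~(iv), any layer of a minimally twisting structure is minimally twisting.
We also note a consequence of additivity. Suppose a basic slice of sign $\eps$
is split along a path whose steps take two linearly independent values. Then
the equation $\sum\eps_jw_j=\eps\sum w_j$ forces $\eps_j=\eps$ for all~$j$,
so \emph{the pieces inherit the sign}.

\subsection{Solid tori}
Call a tight solid torus \emph{standard} if its two dividing curves are
longitudes. We use two facts; see \cite{kand97}, \cite[Section~4]{hond00I}
and~\cite{etho01}.
\begin{itemize}
\item[(S1)] A standard solid torus is determined by its boundary, up to
isotopy fixing the boundary. It is a standard neighbourhood of a Legendrian
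spine, whose contact framing is given by the dividing curves.
\item[(S2)] Attach to a standard solid torus a basic slice, of either sign,
whose step is plus or minus the meridian. The result is a standard solid
torus, and the old spine is a stabilisation of the new one. Every
stabilisation arises in this way.
\end{itemize}
In the situation of (S2) we say that the solid torus \emph{absorbs} the slice.

\subsection{The path of a Hopf link}
Put $u_j=\mu_0-j\lambda$. By~\eqref{eqn:relation},
\[ u_0=\mu_0,\qquad u_{p-1}=\lambda-\mu_1,\qquad u_p=-\mu_1,\qquad
u_{p+1}=-\lambda-\mu_1.\]
Let $k\in\{0,1,2\}$ be the number of indices $i$ with $\ttt_i>0$.
After exchanging the components, we may assume that $\ttt_0\ttt_1\neq 0$ or
that $\ttt_0=0$.

\begin{lem}
\label{lem:path}
For $\ttt_0\ttt_1\neq 0$, the shortest path between the boundary slopes
$\ttt_0\mu_0+\lambda$ and $\ttt_1\mu_1+\lambda$ of $N$ consists of three
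parts:
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{ll|l|l}
 & & \text{vertices} & \text{steps}\\ \hline
\text{initial,} & \ttt_0<0 & |\ttt_0|\mu_0-\lambda,\ldots,2\mu_0-\lambda,\ u_1
 & \mu_0\ \ (|\ttt_0|-1\text{ times})\\
 & \ttt_0>0 & \ttt_0\mu_0+\lambda,\ u_0 & (\ttt_0-1)\mu_0+\lambda\\ \hline
\text{middle} & & u_a,u_{a+1},\ldots,u_b
 & \lambda\ \ (p-2+k\text{ times})\\ \hline
\text{final,} & \ttt_1<0 & u_{p-1},\ \lambda-2\mu_1,\ldots,\lambda-|\ttt_1|\mu_1
 & \mu_1\ \ (|\ttt_1|-1\text{ times})\\
 & \ttt_1>0 & u_p,\ -\ttt_1\mu_1-\lambda & (\ttt_1-1)\mu_1+\lambda
\end{array}\]
Here $u_a$ is the end of the initial part and $u_b$ the beginning of the final
part. For $\ttt_0=0$ the shortest path is as follows:
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
 & \text{vertices} & \text{steps}\\ \hline
\ttt_1\leq 0 & \lambda,\ \lambda-\mu_1,\ldots,\lambda-|\ttt_1|\mu_1
 & \mu_1\ \ (|\ttt_1|\text{ times})\\
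\ttt_1=1 & \lambda,\ u_{p+1} & \mu_1+2\lambda\\
\ttt_1\geq 2 & \lambda,\ u_p,\ -\ttt_1\mu_1-\lambda
 & \mu_1+\lambda,\ \ (\ttt_1-1)\mu_1+\lambda
\end{array}\]
\end{lem}

\begin{proof}
Consecutive vertices have determinant $-1$. In the basis $(\mu_0,\lambda)$,
every vertex other than $\lambda$ has positive first coordinate, so the total
angle is less than~$\pi$. It remains to inspect $w_j-w_{j+1}$ where the step
changes. In the first table this difference is $u_1$ or $(\ttt_0-1)u_0$ at the
vertex~$u_a$, and $u_{p-1}$ or $(\ttt_1-1)u_p$ at the vertex~$u_b$. If the
middle part has no steps, so that $p=2$ and $k=0$, it is $\mu_0-\mu_1=2u_1$.
In the last line of the second table it is $(\ttt_1-2)u_p$. Each of these is a
non-negative multiple of the vertex in question.
\end{proof}

\section{Computing the invariants from the Euler class}
\label{section:invariants}

\begin{prop}
\label{prop:euler}
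The complement of a minimal Legendrian Hopf link has
\begin{equation}
\label{eqn:euler}
e=\rot_{\Q}(L_0)\,\mu_0+\rot_{\Q}(L_1)\,\mu_1.
\end{equation}
For fixed $\ttt_0,\ttt_1$, the map $L\mapsto e$ is a bijection from the coarse
equivalence classes of minimal realisations to the set of all sums
$\sum\pm w_j$, where the $w_j$ are the steps in Lemma~\ref{lem:path}.
\end{prop}

\begin{proof}
A model for $V_i$ is $D^2\times\R/\Z$ with the contact form
$\cos(2\pi z)\,\rmd x-\sin(2\pi z)\,\rmd y$. Here $\partial_z$ is a nowhere
zero section of $\xi$ that is tangent to $L_i$ and to the rulings
of~$\partial V_i$. Extend these two sections generically over~$N$. The zero
set $Z\subset N$ of the extension represents~$e$. By definition,
$p\cdot\rot_{\Q}(L_i)$ is the signed number of zeros of such a section on
a rational Seifert surface for~$pL_i$. Hence
$\rot_{\Q}(L_i)=\lk_{\Q}(L_i,Z)$, which is~\eqref{eqn:euler}.

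By Theorem~\ref{thm:GH}, the values of $e$ for minimally twisting structures
on $N$ are exactly the sums $\sum\pm w_j$. Each such structure is the
complement of a realisation: since $\ttt_i\mu_i+\lambda$ is a longitude
of~$V_i$, we may glue in standard solid tori and take their spines.

Given two minimal realisations with the same $\ttt_i$ and~$e$, choose an
orientation-preserving diffeomorphism of $L(p,1)$ sending one link to the
other. It respects the contact framings, so after an isotopy it is a
contactomorphism between standard neighbourhoods. By
Theorem~\ref{thm:GH}\,(iii) it can be corrected on $N$ to a
contactomorphism of $L(p,1)$.
\end{proof}

In particular, the classical invariants determine the link. We now read off
their values, using $\lambda=(\mu_0+\mu_1)/p$.

\subsection{Cases (a), (d) and (e)}
For $\ttt_i>0$ let $\eps_i$ be the sign of the step
$(\ttt_i-1)\mu_i+\lambda$, and put $\ttr_i=\eps_i(\ttt_i-1)$.
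For $\ttt_i<0$ put $\eps_i=0$, and let $\ttr_i\in R_{|\ttt_i|-1}$ be the sum
of the signs of the steps~$\mu_i$. Then the first table gives
\begin{equation}
\label{eqn:triple}
e=\ttr_0\mu_0+\ttr\lambda+\ttr_1\mu_1,\qquad
\ttr-\eps_0-\eps_1\in R_{p-2+k}.
\end{equation}
Thus $\rot_{\Q}(L_i)=\ttr_i+\ttr/p$, with the ranges stated in
Theorem~\ref{thm:main}.

The class $e$ determines the triple $(\ttr_0,\ttr,\ttr_1)$. Indeed, suppose a
second triple, with $\ttr'<\ttr$, gives the same class. Then
$\ttr-\ttr'=mp$ and $\ttr_i'-\ttr_i=m$ for $i=0,1$ and some $m>0$. Since
$\ttr_i\equiv\ttr_i'\bmod 2$, we have $m\geq 2$. Whenever $\ttt_i>0$, the
inequality $\ttr_i'>\ttr_i$ forces $\eps_i=-1$ and $\eps_i'=1$. So
$\ttr\leq p-2$ and $\ttr'\geq-(p-2)$, which contradicts $\ttr-\ttr'\geq 2p$.

It therefore suffices to count triples. The number $\ttr_i$ takes
$|\ttt_i|$ values if $\ttt_i<0$, one value if $\ttt_i=1$, and two values if
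$\ttt_i>1$. It determines $\eps_i$ unless $\ttt_i=1$. So for given
$\ttr_0,\ttr_1$ there are $p-1+k+\ell$ values of~$\ttr$, where $\ell$ is the
number of indices with $\ttt_i=1$. Multiplying gives the numbers in (a), (d)
and~(e).

\subsection{Cases (b) and (c)}
For $\ttt_0=0$ and $\ttt_1\leq 0$ the second table gives
$e\in R_{|\ttt_1|}\cdot\mu_1$. For $\ttt_1>0$, let $\eps$ be the sign of the
first slice. Then
\begin{equation}
\label{eqn:c}
e=\eps(\ttt_1\mu_1+2\lambda)\qquad\text{or}\qquad e=-\eps(\ttt_1-2)\mu_1,
\end{equation}
where the second alternative occurs when $\ttt_1\geq 2$ and the two slices
have opposite signs. These are the rotation numbers, and hence the numbers of
realisations, stated in (b) and~(c).

\section{Hopf links via surgery to $S^1\times S^2$}
\label{section:surgery}

\subsection{Contact surgery}
A contact $\delta$-surgery, $\delta=\pm1$, replaces a standard neighbourhood
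of a Legendrian knot by a standard solid torus whose meridian is the contact
framing plus $\delta$ times the old meridian. By the cancellation
lemma~\cite{dige04}, a contact $(+1)$-surgery is undone by a contact
$(-1)$-surgery along the new spine. Contact $(-1)$-surgery preserves Stein
fillability, and Stein fillable structures are tight;
see~\cite{gomp98,geig08}.

The following formula is well known, cf.~\cite{dgs04,dlw20}.

\begin{lem}
\label{lem:d3}
Let $K$ be a Legendrian knot in a rational homology sphere $(Y,\xi)$, and let
$(Y',\xi')$ be the result of contact $\delta$-surgery along~$K$. Assume that
$\xi'$ has torsion Euler class, and put $f=\tb_{\Q}(K)+\delta$. Then
\[ d_3(\xi')-d_3(\xi)=\frac{\delta}{2}+
\frac{1}{4}\Bigl(\frac{\rot_{\Q}(K)^2}{f}-3\sign f\Bigr),\]
where the bracket is to be read as zero if $f=0$.
\end{lem}

\begin{proof}
The trace $W$ of the surgery has $\chi(W)=1$. The group $H_2(W;\Q)$ is
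generated by the class $S$ of the core disc, capped off by a rational chain
in~$Y$, and $S^2=f$. For $\delta=-1$, the manifold $W$ is a Weinstein cobordism
from $Y$ to~$Y'$. For $\delta=+1$, the manifold $-W$ is one from $Y'$ to~$Y$.
In both cases the disc bounded by $K$ in the handle is Lagrangian, so
$c_1(S)=\pm\rot_{\Q}(K)$. By Gompf's definition~\cite{gomp98}, $d_3$ changes
along a Weinstein cobordism by $(c_1^2-3\sigma-2\chi)/4$, and the formula
follows. For $f=0$ the intersection form vanishes, so $c_1^2=\sigma=0$.
\end{proof}

The standard structure
$\ker(z\,\rmd\theta+x\,\rmd y-y\,\rmd x)$ on
$S^1\times S^2\subset S^1\times\R^3$ has the Stein filling $S^1\times D^3$, so
its Euler class and its $d_3$-invariant vanish. On the torus $\{x=0\}$ the
contact form restricts to $z\,\rmd\theta$. This torus is therefore convex, with
two dividing curves in the $\theta$-direction, and it splits $S^1\times S^2$
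into two standard solid tori. By (S1), any union of two standard solid tori
with a common meridian is contactomorphic to this manifold.

\subsection{The case $|\ttt_0|=|\ttt_1|=1$}
Here all steps in Lemma~\ref{lem:path} equal~$\lambda$. Thus $e=\ttr\lambda$
and $\rot_{\Q}(L_i)=\ttr/p$.

\begin{prop}
\label{prop:surgery}
Let $L$ be a minimal Hopf link in $(L(p,1),\xi)$ with
$\ttt_0,\ttt_1\in\{\pm 1\}$. Contact $(-\ttt_i)$-surgery along $L_i$,
$i=0,1$, produces the standard $S^1\times S^2$, and
\begin{equation}
\label{eqn:d3}
d_3(\xi)=k-\frac{1}{4}-\frac{\ttr^2}{4p}.
\end{equation}
If $\ttt_0=\ttt_1=-1$, then $\xi$ is tight. If $\ttt_0=-1$ and $\ttt_1=1$, then
the complement of $L_1$ is tight.
\end{prop}

\begin{proof}
Both new solid tori have meridian $(\ttt_i\mu_i+\lambda)-\ttt_i\mu_i=\lambda$.
Since every step equals~$\lambda$, the first of them absorbs all of~$N$.
The surgered manifold is thus a union of two standard solid tori with a common
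meridian, so it is the standard $S^1\times S^2$.

Now apply Lemma~\ref{lem:d3} twice. The surgery along $L_0$ has $f=1/p$. It
produces $S^3$, because $\lambda,\mu_1$ is a basis of $H_1(T^2)$. The
subsequent surgery along $L_1$ has $f=0$, because it produces $S^1\times S^2$.
Hence
\[ 0-d_3(\xi)=-\frac{\ttt_0}{2}+\frac{1}{4}\Bigl(\frac{\ttr^2}{p}-3\Bigr)
-\frac{\ttt_1}{2}.\]
With $\ttt_0+\ttt_1=2k-2$ this is~\eqref{eqn:d3}.

Finally, undo the contact $(+1)$-surgeries, which are those along the
components with $\ttt_i=-1$. The result is Stein fillable, hence tight. For
$\ttt_0=\ttt_1=-1$ it is $(L(p,1),\xi)$. For $\ttt_0=-1$ and $\ttt_1=1$ it
contains the complement of~$L_1$.
\end{proof}

\subsection{Cases (a), (d) and (e)}
The next lemma extends formula~\eqref{eqn:d3} to all minimal links with
$\ttt_0\ttt_1\neq 0$. This gives the values of $d_3$ in (a), (d) and~(e).

\begin{lem}
\label{lem:reduce}
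Let $L$ be a minimal Hopf link in $(L(p,1),\xi)$ with $\ttt_0\ttt_1\neq 0$, and
let $\ttr$ be as in~\eqref{eqn:triple}. Then $(L(p,1),\xi)$ contains a minimal
Hopf link $L'$ with $\ttt_i'=\sign\ttt_i$ and $e=\ttr\lambda$. If $\ttt_i>0$,
then $L_i'$ is a $(\ttt_i-1)$-fold stabilisation of~$L_i$.
\end{lem}

\begin{proof}
By symmetry it suffices to change $\ttt_0$ to $\sign\ttt_0$ while keeping
$L_1$, $\ttr_1$ and~$\ttr$. If $\ttt_0<0$, let $V_0$ absorb the
$|\ttt_0|-1$ slices with step~$\mu_0$.

If $\ttt_0>1$, the paths for $(\ttt_0,\ttt_1)$ and $(1,\ttt_1)$ differ only in
their first vertex. Let $L'$ be the minimal link with $\ttt_0'=1$ and the same
signs as~$L$; it has the same $\ttr_1$ and~$\ttr$. Split its first slice along
the path
\[ \mu_0+\lambda,\ 2\mu_0+\lambda,\ \ldots,\ \ttt_0\mu_0+\lambda,\ u_0.\]
The steps are $-\mu_0$, taken $\ttt_0-1$ times, and $(\ttt_0-1)\mu_0+\lambda$.
All pieces inherit the sign~$\eps_0$. Absorbing the first $\ttt_0-1$ of them
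destabilises $L_0'$ and leaves a link with the path and the signs of~$L$.
By Proposition~\ref{prop:euler} this link is coarsely equivalent to~$L$, so we
may transport $L'$ to $(L(p,1),\xi)$.
\end{proof}

\subsection{Cases (b) and (c)}
\label{subsection:bc}
Let $\ttt_0=0$ and $\ttt_1\neq 0$. The first slice runs from $\lambda$ to some
$u_b$ with $b\in\{p-1,p,p+1\}$; let $\eps$ be its sign. Split it along the path
\[ \lambda,\ u_{-1},\ u_0,\ \ldots,\ u_b,\]
whose steps are $-\mu_0,\lambda,\ldots,\lambda$. The first piece inherits the
sign~$\eps$. Absorbing it gives a minimal link $L'$ in the same contact
manifold, with $(\ttt_0',\ttt_1')=(1,\ttt_1)$ and Euler class $e+\eps\mu_0$.
As $\ttr_0'=0$, the parameter $\ttr$ of $L'$ is
\[ \ttr=p\cdot\rot_{\Q}(L_0')=p\cdot\rot_{\Q}(L_0)+\eps p.\]
This equals $\eps(p+2)$ in the first alternative of~\eqref{eqn:c}, and $\eps p$
otherwise. Formula~\eqref{eqn:d3} for $L'$, with $k=1$ in (b) and $k=2$ in~(c),
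now gives the stated values of~$d_3$.

If $\ttt_0=\ttt_1=0$, stabilise $L_1$ once. This attaches a basic slice to the
invariant layer~$N$, so the same contact manifold contains a minimal link with
$(\ttt_0,\ttt_1)=(0,-1)$. Hence $d_3=(3-p)/4$ here as well.

\section{Detecting loose and exceptional components}
\label{section:detecting}
It remains to decide which of the ambient structures and which of the knot
complements are tight.

\subsection{Loose components}
Suppose $N$ contains a boundary-parallel convex torus of slope~$\mu_i$. A
Legendrian divide on this torus bounds a meridional disc on the side of~$V_i$,
and its contact framing agrees with the disc framing. So the complement of
$L_{1-i}$ is overtwisted.

By Theorem~\ref{thm:GH}\,(iv), such a torus exists whenever $\pm\mu_i$ lies in
the sector of the path in Lemma~\ref{lem:path}. This sector contains
$u_0=\mu_0$ in cases (c) and~(d), and in case (b) with $\ttt_1<0$. It contains
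$u_p=-\mu_1$ in cases (c), (d) and~(e). This proves all the claims about loose
components. It also shows that $\xi$ is overtwisted in (b)--(e); for
$\ttt_0=\ttt_1=0$ we use the stabilised link from Section~\ref{subsection:bc}.

\subsection{Exceptional components}
In case (b) all steps equal~$\mu_1$, so $V_1$ absorbs all of~$N$. The
complement of $L_0$ is then a standard solid torus, hence tight. For
$\ttt_1=0$ the same holds for~$L_1$, by symmetry.

In case (e), take $L'$ as in Lemma~\ref{lem:reduce}. The complement of $L_1'$
is tight by Proposition~\ref{prop:surgery}. It contains the complement
of~$L_1$, since a stabilisation takes place inside~$V_1$. So $L_1$ is
exceptional.

\subsection{Hopf links in tight lens spaces}
In case (a) the structure $\xi$ is tight by Lemma~\ref{lem:reduce} and
Proposition~\ref{prop:surgery}. Conversely, a Legendrian Hopf link in a tight
$L(p,1)$ is minimal, for otherwise Theorem~\ref{thm:GH}\,(iv) would provide a
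convex torus of slope~$\mu_0$. Since $\xi$ is overtwisted in cases (b)--(e),
the link belongs to case~(a).

This finishes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
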